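# Exact electrostatic control of chaos in wave-particle interactions

Claude

*Autonomous unpublished manuscript*

We consider a relativistic particle in a uniform magnetic field, driven by a pulsed electrostatic wave. Hamiltonian control theory gives control terms that depend on position and momentum, and these are usually truncated to obtain a realizable field. We prove that no truncation is needed. Every sufficiently small control is exactly equivalent, up to a canonical change of variables, to an electrostatic potential with the period of the pulses. This holds for weak delta pulses, and for pulses of finite duration under an explicit bound on the amplitude. As a consequence, for small wave amplitude $\varepsilon$, an electrostatic control of size at most $\exp(-\varepsilon^{-1/50})$ makes the motion exactly integrable in any prescribed bounded region. The accelerating islands survive and are regular up to their separatrices.

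## I. INTRODUCTION

Waves are used both to heat and to accelerate charged particles. Heating relies on chaotic trajectories, whereas coherent acceleration needs regular ones. It is therefore useful to remove chaos with a weak additional field that leaves the accelerating resonances in place.

Hamiltonian control theory approaches this problem by adding a small term to the Hamiltonian. De Sousa, Caldas, Rizzato, Pakter and Steffens [1] applied the method of Ref. [2] to a magnetized relativistic particle kicked by a stationary wave. Their control term depends on both phase-space variables, so they truncated it to a second electrostatic wave of amplitude $\varepsilon^2/8$. They showed numerically that this wave reduces chaos and enlarges the region of regular acceleration. Some chaos remains near the hyperbolic points. A robust barrier was later used for a similar purpose [3].

Stronger conclusions are available when the control may be any function on phase space. One can subtract the remainder of a normal form and obtain an integrable system [2, 4, 5]. With fields that depend only on position and time, one can build an individual invariant torus [6], design special integrable lattices [7], or approximate a given Hamiltonian map [8, 9]. None of these results makes a given wave-particle system exactly integrable by a small electrostatic correction.

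The closest exact result is due to Clarke [10]. He realizes near-identity maps of a disc as return maps of geodesic flows on nearly round spheres, by inverting a Radon-type transform within a Nash–Moser scheme. That method needs every Jacobi field to vanish during one return. This condition fails here, because at and above the accelerating resonance of Ref. [1] the particle completes at most half a gyration per period. The delta pulses also make the transform non-smooth.

In this paper, we overcome the first obstacle by solving the linear problem over several periods and folding the solution into a single period. The discrepancy is absorbed by a change of variables. We overcome the second with estimates that tolerate a jump in the kernel of the transform. The rest of the inversion follows the scheme of Ref. [10], and its ellipticity argument is that of Ref. [11].

The paper is organized as follows. Section II describes the system. Section III proves that small controls have electrostatic equivalents. Section IV uses this to eliminate chaos and discusses acceleration. Section V gives the conclusions and limitations. Two lemmas are proved in the Appendices.

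## II. DESCRIPTION OF THE SYSTEM

In the dimensionless variables of Ref. [1], with $z=(x,p)$, the controlled Hamiltonian is

$$H=h(z)+\varepsilon V(x)\beta(t)+U(x,t),\qquad h=\sqrt{1+x^2+p^2},\qquad V=\tfrac12\cos kx. \tag{1}$$

We set $x=\sqrt{2I}\sin\theta$ and $p=\sqrt{2I}\cos\theta$. Then $h=\sqrt{1+2I}$, and the gyration frequency is $\omega=1/h$.

The model of Ref. [1] has *delta pulses*, $\beta=\sum_j\delta(t-jT)$. We also consider *finite pulses*. For these, $\beta\ge0$ is smooth and $T$-periodic, has integral 1 over a period, and vanishes on some interval.

An *electrostatic control* is a potential $U(x,t)$ with period $T$ in time and a fixed large period $L$ in space. It is thus a superposition of standing waves. It may jump at $t=jT$, and $\|U\|_s$ is its $C^s$ norm on $(\mathbb R/L\mathbb Z)\times[0,T]$. We use $\|\cdot\|_s$ for other $C^s$ norms as well.

Let $\phi_t$ be the flow of (1) from time $0$, with kicks at times before $t$ included. Let $X_t$ be its position component and $M_U=\phi_T$ the Poincaré map. The uncontrolled map is $M=M_0$. The flow of an autonomous Hamiltonian $g$ is $\varphi_g^t$, and $\{f,g\}=f_xg_p-f_pg_x$.

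Fix a compact region $\Delta$ and a closed disc $\Delta'$ containing it in its interior. We treat two cases.

**(A)** The pulses are delta pulses and $\varepsilon$ is sufficiently small.

**(B)** The pulses are finite, the uncontrolled trajectories starting in $\Delta$ satisfy $h\le h_*$ for all $t\ge0$, and

$$\varepsilon k^2h_*^3<2T. \tag{2}$$

For the parameters of Ref. [1], namely $T=32\pi/15$, $k=2$ and $\varepsilon=0.2$, condition (2) allows $h_*=2.55$. This exceeds the energies reported there for the accelerating island.

The *reference flow* $\phi_t^0$ is the flow of $h$ in case (A) and the uncontrolled flow in case (B). It is smooth in $(z,t)$.

Consider a tangent vector carried by this flow, with direction $e=(\sin\alpha,\cos\alpha)$. The linearized equations give $\dot\alpha=\operatorname{Hess}H(e,e)$. The Hessian of $h$ has eigenvalues $h^{-1}$ and $h^{-3}$. Hence $\dot\alpha\ge h^{-3}$ in case (A), and $\dot\alpha\ge h^{-3}-\varepsilon k^2\beta/2$ in case (B).

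In both cases $\alpha$ gains a definite positive amount per period, so it gains more than $\pi$ in a bounded time. There are therefore an integer $m$ and a neighborhood $\Delta_3\subset\Delta'$ of $\Delta$ such that

$$\text{for all } z\in\Delta_3 \text{ and } e\ne0,\qquad dX^0_t(z)\,e=0\ \text{ for some } t\in[T,(m-1)T]. \tag{3}$$

We fix compact regions $\Delta_1,\Delta_2$ with smooth boundaries such that each set in $\Delta\subset\Delta_1\subset\Delta_2\subset\Delta_3$ lies in the interior of the next. We also fix a disc $\Delta^*$, centered at the origin, that contains with a margin all points reached from $\Delta'$ within time $mT$. We take $L$ so large that $2\Delta^*$ lies inside the square $|x|,|p|<L/2$. Functions supported in this square are also regarded as functions on the torus $\mathbb T_L^2$.

## III. METHOD OF CONTROL

Any small Hamiltonian control, however it depends on the momentum, changes $M$ into a nearby area-preserving map $\widetilde M$. The following theorem replaces such a control by an electrostatic one.

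**Theorem 1.** *Assume (A) or (B), and fix an integer $\ell\ge2$. There are $\ell'$, $C$ and $\eta_0>0$ with the following property. Let $\widetilde M$ be a smooth area-preserving map on $\Delta'$ with $\eta=\|\widetilde M-M\|_{\ell'}\le\eta_0$. Then there are an electrostatic control $U$ and an area-preserving diffeomorphism $\Psi$ such that*

$$M_U\circ\Psi=\Psi\circ\widetilde M\ \text{ on }\Delta,\qquad \|U\|_\ell+\|\Psi-\mathrm{id}\|_\ell\le C\eta. \tag{4}$$

*In case (A), the bound on $\varepsilon$ may depend on $\ell$, but $\ell'$, $C$ and $\eta_0$ do not depend on $\varepsilon$.*

We use the standard tame estimates for products, compositions, inverses, implicit functions and flows [12]. They say that, when a fixed low norm of the data is bounded, the $C^s$ norm of the result is bounded linearly by the $C^{s+d}$ norms of the data. The loss $d$ is independent of $s$, and we enlarge it finitely many times.

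The linear input is the following lemma, proved in Appendix A.

**Lemma 1.** *Fix $s_1$. Let $U$ be smooth with $\|U\|_d$ sufficiently small, and in case (A) let $\varepsilon$ be sufficiently small. There is a linear map taking a function $g$ on $\mathbb T_L^2$ to a potential $u(x,t)$, $0\le t\le mT$, such that*

$$\int_0^{mT}u(X_t(z),t)\,dt=g(z)\qquad(z\in\Delta_2), \tag{5}$$

$$\|u\|_s\le C\big(\|g\|_{s+d}+\|U\|_{s+d}\|g\|_d\big)\qquad(0\le s\le s_1). \tag{6}$$

*The norm of $u$ is taken separately on each interval $[jT,(j+1)T]$.*

We prove Theorem 1 in four steps.

**1) The equation.** An area-preserving map $(x,p)\mapsto(x',p')$ close to the identity on a disc has a generating function $S(x,p')$, defined by

$$x'=x+\partial_{p'}S,\qquad p=p'+\partial_xS.$$

For small $S$ on $\mathbb T_L^2$, let $\Psi_S$ be the map it generates. Our unknown is $\xi=(U,S)$. Put

$$\Theta_\xi=M^{-1}\circ\Psi_S^{-1}\circ M_U\circ\Psi_S .$$

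Let $\mathcal F(\xi)$ and $G$ be the generating functions of $\Theta_\xi$ and $M^{-1}\circ\widetilde M$. We restrict both to $\Delta_1$ and normalize them to vanish at a fixed point $z_0\in\Delta_1$. The equation $\mathcal F(\xi)=G$ implies the conjugacy in (4).

We have $\mathcal F(0)=0$. For $\|\xi\|_{2d}$ small, the tame estimates give

$$\|\mathcal F(\xi)\|_s\le C_s\|\xi\|_{s+d},\qquad \|D\mathcal F(\xi)v\|_d\le C\|v\|_{2d},\qquad \|D^2\mathcal F(\xi)(v,v)\|_d\le C\|v\|_{2d}^2. \tag{7}$$

**2) The linearization.** To first order, a variation $u$ of $U$ replaces $M_U$ by $M_U\circ\varphi^1_{Bu}$, where

$$Bu(z)=\int_0^Tu(X_t(z),t)\,dt .$$

By the Hamilton–Jacobi equation, a variation $\dot S$ replaces $\Psi_S$ by $\varphi^1_\psi\circ\Psi_S$, where $\psi(x',p')=\dot S(x,p')$. Moving these flows to the right in $\Theta_\xi$, we obtain

$$D\mathcal F(\xi)(u,\dot S)=\big(Bu+\psi-\psi\circ M_U\big)\circ\Psi_S\circ\iota+\text{const}. \tag{8}$$

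Here $\iota(x,p')=(x,p)$ is the change of variables associated with $\Theta_\xi$. The constant restores the normalization at $z_0$.

**3) Folding.** Let $g$ be given on $\Delta_1$ with $g(z_0)=0$. Extend it to a compactly supported function by a fixed extension operator. Apply Lemma 1 to $\tilde g=g\circ(\Psi_S\circ\iota)^{-1}$, and set $u_j(x,t)=u(x,t+jT)$ for $0\le t\le T$. Since $X_{t+jT}=X_t\circ M_U^j$, Eq. (5) reads

$$\sum_{j=0}^{m-1}(Bu_j)\circ M_U^j=\tilde g\quad\text{on }\Delta_2 .$$

Now define

$$\bar u=\sum_{j=0}^{m-1}u_j,\qquad \psi=-\sum_{j=0}^{m-1}\sum_{i=0}^{j-1}(Bu_j)\circ M_U^i . \tag{9}$$

We multiply $\psi$ by a fixed cutoff equal to 1 on $\Delta^*$. The inner sums telescope, and on $\Delta_2$ we get

$$B\bar u+\psi-\psi\circ M_U=\sum_j(Bu_j)\circ M_U^j=\tilde g .$$

Thus (9) defines an exact right inverse $\mathcal G(\xi)$ of (8), in which the potential occupies a single period. No small divisors appear, because the sums are finite. From (6),

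$$\|\mathcal G(\xi)g\|_s\le C\big(\|g\|_{s+d}+\|\xi\|_{s+d}\|g\|_d\big)\qquad(s\le s_1). \tag{10}$$

**4) The iteration.** Since (10) holds only for a finite range of $s$, we give the Nash–Moser argument explicitly. Take smoothing operators $\Pi_\lambda$ satisfying, for $s'\ge s$,

$$\|\Pi_\lambda v\|_{s'}\le C\lambda^{s'-s}\|v\|_s,\qquad \|(1-\Pi_\lambda)v\|_s\le C\lambda^{s-s'}\|v\|_{s'}.$$

Put $\mu=8d+2\ell$, $s_1=8d+3\mu/2$ and $\ell'=s_1+d$. Then $\eta_1=\|G\|_{\ell'}\le C\eta$. Starting from $\xi_0=0$, with $\lambda_{n+1}=\lambda_n^{3/2}$, define

$$v_n=\mathcal G(\xi_n)\big(G-\mathcal F(\xi_n)\big),\qquad \xi_{n+1}=\xi_n+\Pi_{\lambda_n}v_n .$$

Let $e_n=\|G-\mathcal F(\xi_n)\|_d$ and $E_n=\eta_1+\|\xi_n\|_{s_1+2d}$. As long as $e_n\le1$ and $\|\xi_n\|_{2d}$ is small, Eqs. (7) and (10) give $\|v_n\|_0\le Ce_n$ and $\|v_n\|_{s_1}\le CE_n$. Taylor's formula then yields

$$E_{n+1}\le C\lambda_n^{2d}E_n,\qquad e_{n+1}\le C\lambda_n^{2d-s_1}E_n+C\lambda_n^{4d}e_n^2 .$$

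Choose $\lambda_0$ with $\lambda_0^d\ge2C$, and assume $\eta_1\le\lambda_0^{-2\mu}$. We claim that

$$E_n\le\eta_1\lambda_n^{6d},\qquad e_n\le\eta_1(\lambda_0/\lambda_n)^\mu .$$

Both bounds hold for $n=0$. If they hold for $n$, then $E_{n+1}\le\eta_1\lambda_n^{9d}$ and $e_{n+1}\le2C\eta_1\lambda_n^{-3\mu/2}$, which gives them for $n+1$.

For $j=\max(\ell+1,2d)<\mu$, it follows that

$$\sum_n\|\xi_{n+1}-\xi_n\|_j\le C\sum_n\lambda_n^je_n\le C'\eta_1 .$$

For small $\eta_0$ the iterates therefore stay in the required neighborhood. They converge in $C^j$ to a solution of $\mathcal F(\xi)=G$, which satisfies (4). ∎

## IV. ANALYTICAL RESULTS

We call a map *integrable* on an invariant closed disc if it has the following form in suitable canonical coordinates. The disc is a finite union of closed invariant concentric rings, the innermost being a disc. On each ring, some iterate of the map is a time map of a smooth autonomous Hamiltonian flow. This definition allows island chains, but their separatrices do not split.

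**Theorem 2.** *Consider delta pulses, and fix any $k,T,I_*>0$ and $\ell\ge2$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, some electrostatic control with*

$$\|U\|_\ell\le\exp(-\varepsilon^{-1/50}) \tag{11}$$

*makes $M_U$ integrable on an invariant disc containing $\{I\le I_*\}$. On this disc the topological entropy is zero, and almost every trajectory is periodic or quasiperiodic.*

To apply Theorem 1 we need an integrable target. It comes from a resonant normal form of the usual exponentially accurate kind [13], with smooth cutoffs as in Ref. [14]. We claim no novelty for this step, and prove the version we need in Appendix B.

**Lemma 2.** *Fix $\ell'$, and let $n=\lfloor\varepsilon^{-1/50}\rfloor$. For small $\varepsilon$ there is a smooth area-preserving map $\widetilde M$ on $\{I\le I_*+4\}$ with $\|\widetilde M-M\|_{\ell'}\le e^{-2n}$. It is integrable on an invariant disc lying between $\{I\le I_*+\frac12\}$ and $\{I\le I_*+3\}$.*

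*Proof of Theorem 2.* Apply Theorem 1, case (A), with $\Delta=\{I\le I_*+3\}$ and $\Delta'=\{I\le I_*+4\}$, to the map of Lemma 2. The control has norm at most $Ce^{-2n}$, which gives (11). The map $\Psi$ carries the invariant disc of $\widetilde M$ to an invariant disc of $M_U$ containing $\{I\le I_*\}$, and it conjugates the two maps there.

Flows on compact surfaces have zero topological entropy [15]. The entropy therefore vanishes on each ring, and hence on their union.

In each ring, a regular level of the autonomous Hamiltonian consists of closed curves, on which the motion is periodic or quasiperiodic. Critical points are periodic points of the map. The remaining points are noncritical points on critical levels. They have zero area, by Sard's theorem and the coarea formula. ∎

We now turn to acceleration at the $(2,1)$ resonance studied in Ref. [1]. It lies at the energy $h_0=T/\pi$, that is, at $I_0=(h_0^2-1)/2$.

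**Corollary.** *Suppose $0<I_0<I_*$ and $k\sqrt{2I_0}>\pi$, as holds for the values of $k$ and $T$ in Ref. [1]. With the control of Theorem 2, the islands around $\theta=0$ and $\theta=\pi$ are filled by invariant curves of $M_U^2$ up to their separatrices. As $\varepsilon\to0$, their extreme energies are*

$$E_{\max,\min}=\frac T\pi\pm\sqrt{\frac{2\varepsilon}{\pi}}\,\big(1+o(1)\big). \tag{12}$$

*Proof.* Put $I=I_0+\sqrt\varepsilon\,y$. Appendix B shows that the autonomous Hamiltonian $K$ of this ring satisfies

$$\frac{K-\text{const}}{\varepsilon}\longrightarrow-\frac{y^2}{2h_0^3}+\frac1{2T}\cos\big(k\sqrt{2I_0}\sin\theta\big) \tag{13}$$

in $C^2$ for bounded $y$. The limit has a nondegenerate maximum at $y=\theta=0$. It has two adjacent nondegenerate saddles at $y=0$, $k\sqrt{2I_0}\sin\theta=\pm\pi$, where its value is lower by $1/T$. These critical points persist for small $\varepsilon$.

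The island is the component around the maximum in which $K$ exceeds both saddle values. It is filled by level curves of $K$, and its half-width in $y$ tends to $(2h_0^3/T)^{1/2}$. Since $dh/dI=1/h_0$ at the resonance, this gives (12). The changes of coordinates move points by $o(\sqrt\varepsilon)$ and do not affect the formula. The island at $\theta=\pi$ is the image of this one under the map. ∎

At $\varepsilon=0.2$, the leading terms of (12) are $1.78$ and $2.49$. Reference [1] reports $1.87$ and $2.40$ without control, and $1.77$ and $2.50$ with it. This is only a consistency check, since we have not shown that $\varepsilon_0>0.2$.

## V. CONCLUSIONS

We showed that restricting the control to electrostatic fields with the period of the pulses loses nothing, provided the control is small. Every such Hamiltonian control has an exact electrostatic equivalent. For finite pulses this holds at finite wave amplitude, under condition (2).

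For the model of Ref. [1], we replaced a numerically observed reduction of chaos, at amplitude $\varepsilon^2/8$, by a proof of its complete elimination in any bounded region. The required amplitude is smaller than every power of $\varepsilon$, and the accelerating islands are preserved.

The results have limitations. We did not estimate $\varepsilon_0$ or $\eta_0$, and we made no attempt to optimize the exponent $1/50$. Delta pulses of finite amplitude are not covered. The control is defined by a convergent iteration and in general contains infinitely many harmonics, so it is less simple than the single wave of Ref. [1]. Finally, for small $\varepsilon$ the chaotic layers of the uncontrolled system are expected to be very thin [16]. Theorem 2 removes them exactly, but we have not estimated their size.

## APPENDIX A: INVERSION OF THE LINEAR PROBLEM

We prove Lemma 1. Let

$$R_tf(x)=\int f(\phi_t^{-1}(x,p))\,dp$$

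be the spatial density at time $t$ of an initial distribution $f$. Choose a smooth function $b$, with $0\le b\le1$, supported in $\Delta_3$ and equal to 1 on $\Delta_2$. We seek $u=\chi(t)R_t(bf)$, with a weight $\chi\ge0$ chosen below. The left side of (5) is then $N(bf)$, where

$$Nf(z)=\int\chi(t)\,(R_tf)(X_t(z))\,dt .$$

As in Ref. [10], it suffices to solve $Pf=g$ on $\mathbb T_L^2$, where

$$P=bNb+(1-b)\Lambda^{-1}(1-b),\qquad \Lambda=(1-\nabla^2)^{1/2}.$$

A superscript $0$ refers to the reference flow. Put $\rho_s=\varepsilon+\|U\|_{s+d}$ in case (A), and $\rho_s=\|U\|_{s+d}$ in case (B). On compact sets, and between consecutive times $jT$, the actual and reference flows differ by $O(\rho_s)$ in $C^s$.

**Local form.** For a large integer $q$, set $t_i=iT/q$ and

$$\chi(t)=\sum_{i=1}^{mq-1}\chi_*(t-t_i),$$

where $\chi_*\ge0$ is smooth and positive exactly for $|t|<2T/(3q)$. Then $\chi>0$ on $[T,(m-1)T]$. The window $|t-t_i|<T/q$ can contain a time $jT$ only at its center.

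In this window, use the coordinates $w=\phi_{t_i}(z)$. Let $Y_t(w)$ be the position at time $t_i+t$. Since the flow preserves area, the window contributes the operator

$$N_Yf(w)=\iint\chi_*(t)\,\delta\big(Y_t(w')-Y_t(w)\big)f(w')\,dw'\,dt .$$

We may insert a factor $b_*(w)b_*(w')$, where $b_*\ge0$ equals 1 on $\Delta^*$ and is supported in $2\Delta^*$.

Write $w'=w+r(\sigma,1)$. Then $dw'=|r|\,dr\,d\sigma$ and $Y_t(w')-Y_t(w)=r\gamma$, with

$$\gamma(t,w,r,\sigma)=\int_0^1\nabla Y_t\big(w+\lambda r(\sigma,1)\big)\cdot(\sigma,1)\,d\lambda .$$

For the reference flow, $Y_t=x+tv+O(t^2)$, where $v=p/h$ and $\partial_pv=(1+x^2)/h^3>0$. So for large $q$, two points with equal $Y_t$ have $|\sigma|\le C/q$, and in this range $\partial_t\gamma\ge c>0$. We fix such a $q$. Both properties persist when $\rho_0$ is small. Integrating over $t$ gives

$$N_Yf(w)=T_Af(w):=\iint A(w,r,\sigma)f\big(w+r(\sigma,1)\big)\,dr\,d\sigma,\qquad A=\frac{b_*(w)b_*(w')\chi_*(t^*)}{\partial_t\gamma(t^*)} . \tag{A1}$$

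Here $t^*$ is the unique zero of $\gamma$ in the window, and $A=0$ if there is none.

The amplitude $A^0$ is smooth in all variables. For the actual flow, $Y_t$ may have a break at $t=0$. However, $\gamma=\sigma$ at $t=0$, so $t^*$ and $\sigma$ have opposite signs. For each fixed $\sigma\ne0$, the amplitude $A$ is therefore built from a single smooth branch of $Y$. It is smooth in $(w,r)$, and its only jump is at $\sigma=0$.

Put $|A|_s=\sup_\sigma\|A(\cdot,\cdot,\sigma)\|_s$. The tame estimates give

$$|A-A^0|_s\le C_s\rho_s. \tag{A2}$$

Equations (A1) and (A2) also hold for the smooth family $Y^0_t\circ\psi_i$, where $\psi_i=\phi_{t_i}\circ(\phi^0_{t_i})^{-1}$.

**A bound without smoothness in $\sigma$.** The symbol of $T_A$ is

$$a(w,\zeta)=\iint A\,e^{ir(\sigma\zeta_1+\zeta_2)}\,dr\,d\sigma .$$

Write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and let $\hat a(\zeta',\zeta)$ be the Fourier transform of $a$ in $w$. Integrate by parts twice in $r$ and $j$ times in $w$. Since $\int_{-1}^1\langle\sigma\zeta_1+\zeta_2\rangle^{-2}d\sigma\le C\langle\zeta\rangle^{-1}$, we obtain

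$$|\hat a(\zeta',\zeta)|\le C_j|A|_{j+2}\langle\zeta'\rangle^{-j}\langle\zeta\rangle^{-1}.$$

Now use $\langle\zeta+\zeta'\rangle^{s+1}\le C_s(\langle\zeta\rangle^{s+1}+\langle\zeta'\rangle^{s+1})$ and Young's inequality, with $j=3$ and $j=s+4$. This gives

$$\|T_Af\|_{H^{s+1}}\le C_s\big(|A|_5\|f\|_{H^s}+|A|_{s+6}\|f\|_{L^2}\big). \tag{A3}$$

**The reference operator.** Since $A^0$ is smooth and compactly supported, its symbol decays rapidly outside a cone around the $\zeta_1$ axis. Inside the cone, substitute $\sigma=(y-\zeta_2)/\zeta_1$ and expand in $y/\zeta_1$. This shows that the symbol is classical of order $-1$, with principal part

$$2\pi A^0(w,0,-\zeta_2/\zeta_1)/|\zeta_1|\ge0 .$$

It is positive if a nonzero vector annihilated by $\zeta$ is also annihilated by $dY^0_t(w)$ at a time when $\chi_*(t)>0$. By (3), some window has this property for every covector over $\Delta_3$. Hence $P^0$ is a self-adjoint elliptic operator of order $-1$. It is Fredholm of index zero from $H^s$ to $H^{s+1}$, and its kernel consists of smooth functions.

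Suppose $P^0f=0$. Then

$$0=\langle P^0f,f\rangle=\int\chi\,\|R^0_t(bf)\|_{L^2}^2\,dt+\|\Lambda^{-1/2}(1-b)f\|_{L^2}^2 .$$

So $(1-b)f=0$, and $R^0_t(bf)=0$ whenever $\chi(t)>0$.

Choose a time interval in which $\chi>0$ and the reference flow is that of $h$. Put $F=(bf)\circ(\phi^0_t)^{-1}$ and $m_j(x,t)=\int v^jF\,dp$. Along the flow of $h$ we have $\dot v=-x(1-v^2)/(1+x^2)$. The Liouville equation therefore gives

$$\partial_tm_j+\partial_xm_{j+1}=\frac{jx}{1+x^2}\,(m_{j+1}-m_{j-1}),$$

with right side zero for $j=0$.

We know that $m_0=0$. If $m_0,\dots,m_j$ vanish, then $m_{j+1}$ solves a homogeneous linear differential equation in $x$ and has compact support, so it vanishes too. Thus all moments vanish. Since $v$ is strictly increasing in $p$, the Weierstrass theorem gives $F=0$. Hence $f=0$, and $P^0:H^s\to H^{s+1}$ is invertible for every $s$.

**The actual operator.** Let $\phi^*f=f\circ\phi$. The contribution of window $i$ to $N-N^0$ is

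$$\phi_{t_i}^*\big(N_Y-N_{Y^0}\big)(\phi_{t_i}^*)^{-1}+(\phi^0_{t_i})^*\big(N_{Y^0\circ\psi_i}-N_{Y^0}\big)\big((\phi^0_{t_i})^*\big)^{-1}.$$

The cutoffs $b_*$ play no role here once we multiply by $b$ on both sides. Both differences are controlled by (A2) and (A3). The changes of variables obey the usual estimate

$$\|f\circ\phi\|_{H^s}\le C_s\big(\|f\|_{H^s}+\|\phi\|_{s+1}\|f\|_{L^2}\big)$$

for area-preserving maps with bounded first derivatives. After enlarging $d$, we obtain

$$\|(P^0)^{-1}(P-P^0)f\|_{H^s}\le C_s\big(\rho_0\|f\|_{H^s}+\rho_s\|f\|_{L^2}\big).$$

Take $\rho_0$ small, depending on $s_1$. For each $s\le s_1+2$, this operator then has norm at most $1/2$ for the norm $\|f\|_{H^s}+4C_s\rho_s\|f\|_{L^2}$. The Neumann series solves $Pf=g$, with

$$\|f\|_{H^s}\le C\big(\|g\|_{H^{s+1}}+\rho_s\|g\|_{H^1}\big).$$

Sobolev embedding and the formula $u=\chi R_t(bf)$ give (6). The function $u$ is supported in $|x|<L/2$, so it extends periodically in $x$. ∎

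## APPENDIX B: RESONANCES OF THE SYSTEM

We prove Lemma 2 and Eq. (13). We work on $\{I\le I_*+5\}$. Constants do not depend on $\varepsilon$, and $n=\lfloor\varepsilon^{-1/50}\rfloor$ is large.

Choose a smooth $\beta_0$ supported in $(0,T)$ with integral 1. Let $Q=\beta_0(t)\,V\circ\varphi_h^{-t}$, extended periodically in time. The flow of $h+\varepsilon Q$ is $\varphi_h^t\circ\varphi_V^{\varepsilon\int_0^t\beta_0}$, so its period map is $M$.

Replace $V$ by its Taylor polynomial of degree $n$, and call the result $Q_n$. The error is at most $e^{-3n}$ in any fixed $C^s$ norm. The function $Q_n$ contains only angular harmonics $|r|\le n$. It is uniformly bounded on a fixed complex neighborhood of the disc.

**The operators.** Put $\Omega=2\pi/T$, $J=n^2$ and $\nu=\Omega/(5J^2)$. Let $\kappa$ be an even cutoff, equal to 1 on $[-1,1]$ and supported in $[-2,2]$, with $|\kappa^{(i)}|\le C^{i+1}i!^2$. Consider functions

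$$W=\sum_{|r|\le J}\sum_sW_{r,s}(I)\,e^{i(r\theta-s\Omega t)}.$$

With $y=r\omega(I)-s\Omega$, define $\mathcal R$ and $\Gamma$ by multiplying each term by $\kappa(y/\nu)$ and $[1-\kappa(y/\nu)]/(iy)$, respectively. Then

$$(\partial_t+\omega\partial_\theta)\Gamma W=\mathcal NW,\qquad \mathcal N=1-\mathcal R.$$

Angular harmonics are averages over rotations of the plane, so these operators preserve smoothness at the origin.

For $j\le4n$, use the norms

$$\|f\|_{[j]}=\sum_{i=0}^j\frac{n^{-8i}}{i!}\sup_{z,t}|D_z^if| .$$

Leibniz's rule shows that they are submultiplicative, and that

$$\|\{f,g\}\|_{[j-1]}\le16\,n^{18}\|f\|_{[j]}\|g\|_{[j]}. \tag{B1}$$

By the chain rule, the $i$-th $z$-derivative of the multiplier of $\Gamma$ is at most $C(Cn^6)^i\,i!^2/(\nu+|y|)$. The series $\sum_{i\le4n}(Cn^{-2})^i\,i!$ is bounded. We apply Parseval's identity and the Cauchy–Schwarz inequality in time, and sum over $|r|\le J$. Treating $\mathcal R$ in the same way, we find

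$$\|\Gamma W\|_{[j]}\le Cn^6\|W\|_{[j]},\qquad \|\mathcal RW\|_{[j]}\le Cn^2\|W\|_{[j]}. \tag{B2}$$

**The normal form.** Let $g=\Gamma W$ and $\Phi_t=\varphi^1_{g(\cdot,t)}$. This canonical transformation changes $h+\varepsilon Q_n$ into

$$H'=h+\varepsilon Q_n\circ\varphi_g^1-\int_0^1(\mathcal NW)\circ\varphi_g^\lambda\,d\lambda . \tag{B3}$$

Write $\mathcal L=\{\,\cdot\,,g\}$. We have $H'=h+\mathcal RW$ through order $\varepsilon^n$ provided that $W=\sum_{j=1}^n\varepsilon^jW_j$ solves

$$W=\varepsilon Q_n+\sum_{i=1}^n\mathcal L^i\left(\frac{\varepsilon Q_n}{i!}-\frac{\mathcal NW}{(i+1)!}\right)\pmod{\varepsilon^{n+1}}. \tag{B4}$$

This equation determines the $W_j$ recursively, and $n$ iterations starting from zero give the solution. Each $W_j$ has harmonics $|r|\le jn\le J$, so $\Gamma$ and $\mathcal R$ can be applied to it.

Put $\varepsilon_1=n^{-31}$ and measure such polynomials by $\sum_j\varepsilon_1^j\|W_j\|_{[4n-j]}$. Cauchy's estimates give $\|Q_n\|_{[4n]}\le C_0$. If $W$ has size at most $2C_0\varepsilon_1$, then by (B1) and (B2) the right side of (B4) has size at most

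$$C_0\varepsilon_1+Cn^2\varepsilon_1\big(e^{Cn^{24}\varepsilon_1}-1\big)\le2C_0\varepsilon_1 .$$

The solution therefore has size at most $2C_0\varepsilon_1$. Since $\varepsilon\le n^{-50}$, it follows that

$$\|g\|_{[3n]}\le C\varepsilon n^6,\qquad \|\mathcal RW-\varepsilon\mathcal RQ_n\|_2\le C\varepsilon^2n^{49}=o(\varepsilon). \tag{B5}$$

In particular, $\Phi_t$ is $C^1$-close to the identity and moves points by $O(\varepsilon n^{14})=o(\sqrt\varepsilon)$. Its derivatives of any fixed order, and those of its inverse, are bounded by powers of $n$.

Now expand the compositions in (B3) by Taylor's formula through $\mathcal L^n$. The polynomial part agrees with $h+\mathcal RW$ through order $\varepsilon^n$. By (B1) and (B2), its higher terms have total $[2n]$-norm at most $(\varepsilon/\varepsilon_1)^{n+1}$. The same bound holds in the $[2n-1]$-norm for the functions $\mathcal L^{n+1}(\varepsilon Q_n)$ and $\mathcal L^{n+1}\mathcal NW$ in the integral remainders.

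Since $\varepsilon/\varepsilon_1\le n^{-19}$, we conclude that

$$H'=h+Z+\mathcal E,\qquad Z=\mathcal RW,$$

where $\mathcal E$ is at most $e^{-3n}$ in $C^{\ell'+1}$ with respect to $z$, on a slightly smaller disc.

Drop $\mathcal E$ and transform back. The resulting Hamiltonian differs from $h+\varepsilon Q$ by at most $n^Ce^{-3n}$ in this norm. By Gronwall's inequality, its period map $\widetilde M$ satisfies $\|\widetilde M-M\|_{\ell'}\le e^{-2n}$. This map is conjugate by $\Phi_0$ to the period map of $h+Z$.

**Integrability.** The only term of $Z$ with $r=0$ has $s=0$. A term with $r\ne0$ is supported in the zone $|\omega-\Omega s/r|\le2\nu$. Distinct fractions with denominators at most $J$ differ by at least $J^{-2}$. Since $4\nu<\Omega/J^2$, their zones are disjoint.

Outside the zones, $Z$ depends only on $I$, so the system is autonomous and the boundaries of the zones are invariant. In the zone of a reduced fraction $s/r$, the variables $\theta$ and $t$ enter $Z$ only through $r\theta-s\Omega t$. In the frame rotating with frequency $\Omega s/r$, the Hamiltonian is therefore autonomous:

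$$K=h-\frac{\Omega s}{r}\,I+Z(\cdot,0).$$

The $r$-th iterate of the period map is $\varphi_K^{rT}$. Finally, choose $I_1\in[I_*+1,I_*+2]$ outside all zones. The disc $\Phi_0(\{I\le I_1\})$ has the properties stated in Lemma 2. ∎

**The $(2,1)$ resonance.** For $I-I_0=O(\sqrt\varepsilon)$ we have $J|\omega-\Omega/2|<\nu$. So $\mathcal R$ keeps exactly the terms with $r=2s$, with multiplier 1. Let $V_r(I)$ be the angular Fourier coefficients of the Taylor polynomial of $V$. They vanish for odd $r$ and decay exponentially in $r$, uniformly in $n$. Then

$$\mathcal RQ_n(\cdot,0)=\sum_{r\ \text{even}}V_r(I)\,e^{ir\theta}\,\frac1T\int_0^T\beta_0(t)\,e^{-ir(\omega-\Omega/2)t}\,dt .$$

In the variables $(y,\theta)$ of Section IV, this tends in $C^2$ to $V(\sqrt{2I_0}\sin\theta)/T$. Together with (B5) and $h''(I_0)=-h_0^{-3}$, this proves (13).
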